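# Magnitude and sign of the thermopower at the metal-insulator transition with inelastic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the magnitude and the low-temperature sign change of the thermopower $S$ for electrons in arbitrary static disorder, coupled to local reservoirs that broaden their levels by $\eta$. For energy-independent broadening we obtain the optimal bound on $|S|$ in the Kubo-Greenwood formulation. For $\eta\gg k_BT$ and a weak electron-hole asymmetry $\varepsilon$ of the broadening, we prove a formula that gives $S$ from three values of the conductivity $\sigma$. Its error bound is independent of the Hamiltonian and remains valid when the reservoirs relax energy. If $\sigma\propto T^{1/z}$, the low-temperature thermopower is nonzero and proportional to $\varepsilon/z$ to first order, and an arbitrarily weak asymmetry can reverse its sign. Assuming one-parameter scaling, we also obtain $S(T\to0)$ for any asymmetry, and the temperature of the sign change.

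## I. Introduction

Near the metal-insulator transition (MIT) of doped semiconductors the conductivity follows

$$\sigma(\mu,T)=T^{1/z}\,\mathcal F\!\left(\frac{\mu-E_c}{T^{1/\nu z}}\right),\tag{1}$$

with $z\approx3$ and $\nu\approx1$ in stressed Si:P [2]. The thermopower of these materials is small and changes sign on cooling. On the metallic side the reversed thermopower has a maximum, which a magnetic field suppresses and which has been attributed to Kondo scattering [3]. On the insulating side no extremum is seen [4].

Theories that insert a sharp mobility edge into the Chester-Thellung-Kubo-Greenwood (CTKG) formula give $|S|\sim100\ \mu$V/K at the MIT, a divergence in the insulator, and no sign change [5]. Later refinements keep the sharp edge and omit inelastic scattering [6]. Interaction corrections have been computed to first order in the disorder [7].

Villagonzalo, Römer, Schreiber and MacKinnon [1] replaced the sharp edge by a spline through measured conductivities and obtained the observed magnitude. For the sign change they added a bump to the spline by hand. They left its origin open, and it did not reproduce the insulating regime.

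A natural cause of a sign change is a scattering rate that differs for electrons and holes. Kondo found such a term for magnetic impurities [8]. Georges and Mravlje showed that a skewed rate with $\omega/T$ scaling can reverse $S$ in a non-Fermi liquid [9]. We take this idea from them. Their work, the closest to ours, treats a Drude metal: impurities contribute only a constant rate, localization is absent, and $S\to0$ whenever that rate is nonzero. Upper limits on $S$ have been derived by assuming that the transport function is a superposition of Lorentzians of width $k_BT$ [10].

The aim of this paper is to treat the disorder exactly and to derive the structure that Ref. [1] had to postulate. After defining the model, we prove an inequality that controls the conductivity at complex energy for every Hamiltonian. We then obtain the optimal bound on $S$ (Theorem 1), and a formula for $S$ that extends beyond the CTKG formulation and yields the sign change (Theorem 2 and its corollaries). None of these needs a hypothesis on the localization transition. Finally, we combine the inequality with one-parameter scaling to find the temperature dependence near the MIT (Theorem 3).

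## II. Linear thermoelectric transport with local reservoirs

We set $k_B=1$ and measure $S$ in units of $k_B/|e|\approx86\ \mu$V/K. With $x=(E-\mu)/T$, thermal averages are

$$\langle F\rangle=\int F(x)\,w(x)\,dx,\qquad w(x)=\frac1{4\cosh^2(x/2)},$$

so that $\langle1\rangle=1$ and $\langle x^2\rangle=\pi^2/3$.

Let $H$ be a bounded, real symmetric, finite-range Hamiltonian on $\mathbb Z^d$ whose statistics are translation invariant. The Anderson model is an example. We write $\|B\|^2=\mathbb E\sum_n|B_{0n}|^2$ for the Hilbert-Schmidt norm per site.

Each site is coupled to its own reservoir [11], which produces a self-energy $\Sigma(x)$ with $\operatorname{Im}\Sigma<0$. The electrons then propagate with $G=(H-\zeta)^{-1}$ at the complex energy

$$\zeta(x)=\mu+Tx-\Sigma(x).$$

With $\Gamma=\operatorname{Im}\zeta$, the transmission between reservoirs $n$ and $m$ is $4\Gamma^2|G_{nm}|^2$. If the reservoirs have potentials $U_n$ at this energy, the dissipation per site is proportional to

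$$Q_\zeta[U]=\Gamma^2\,\mathbb E\sum_n|G_{0n}|^2(U_n-U_0)^2=\Gamma^2\|[G,U]\|^2 .$$

Let $X$ be the coordinate along the current. The kinetic coefficients are defined by the principle of least dissipation,

$$\mathcal L_0\alpha^2+2\mathcal L_1\alpha\beta+\mathcal L_2\beta^2=\inf_u\big\langle Q_{\zeta(x)}[(\alpha+\beta x)X+u(x)]\big\rangle .\tag{2}$$

Here $u$ is a bounded real site potential, stationary jointly with $H$. We consider three standard models:

* **K:** $u=0$. This is the Kubo-Greenwood formula with broadened levels [12].
* **D:** $u(x)$ is arbitrary. No reservoir draws a net current at any energy, so the reservoirs only dephase.
* **R:** $u=u_0+xu_1$. Each reservoir adjusts its chemical potential and temperature so that it draws no net charge or heat. These reservoirs relax energy.

The conductivity (in units of $e^2/\pi\hbar$ per spin), the thermopower and the Lorenz number are

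$$\sigma=\mathcal L_0,\qquad S=-\mathcal L_1/\mathcal L_0,\qquad L_0=\mathcal L_2/\mathcal L_0-S^2 .$$

Define $A(\zeta)=Q_\zeta[X]$ in model K, and $A(\zeta)=\inf_uQ_\zeta[X+u]$ in models D and R. We assume $A\not\equiv0$. Models K and D have the CTKG form $\mathcal L_k=\langle x^kA(\zeta(x))\rangle$. Model R in general does not.

Since $[G,U]=-GBG$ with $B=[H,U]$, the form $Q$ depends on $U$ only through $B$. Left and right multiplication by $H$ are commuting self-adjoint operators for the norm $\|\cdot\|$ [13]. Their joint spectral theorem gives

$$Q_\zeta=\int P_\zeta(a)P_\zeta(b)\,m_B(da,db),\qquad P_\zeta(a)=\frac{\Gamma}{|a-\zeta|^2},\tag{3}$$

where $m_B$ is a finite positive measure independent of $\zeta$.

## III. A Hamiltonian-independent approach

The following lemma combines a second-order form of Harnack's inequality for the Poisson kernel with the Dirichlet and Thomson principles for resistor networks.

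Fix $\zeta_0=E_0+i\eta$. For $\zeta=E_0+\eta(\xi+iy)$ with $y>0$, put

$$c=\frac{1+\xi^2+y^2}{2y},\qquad \mathbf D=\left(\frac\xi y,\ \frac{\xi^2+y^2-1}{2y}\right).$$

Then $c^2=1+|\mathbf D|^2$. Let $B_*$ minimize $Q_{\zeta_0}$ over the closure of the set $\{[H,X+u]\}$, with $B_*=[H,X]$ in model K. Let $Q^*_\zeta$ be the value of (3) at $B_*$.

**Lemma.** *There is a vector $\mathbf g$, independent of $\zeta$, with $|\mathbf g|\le2$ and*

$$\frac1{1+2|\mathbf D|^2-c\,\mathbf g\cdot\mathbf D}\le\frac{A(\zeta)}{A(\zeta_0)}\le\frac{Q^*_\zeta}{A(\zeta_0)}\le1+2|\mathbf D|^2+c\,\mathbf g\cdot\mathbf D .\tag{4}$$

*Proof.* Let $t=(a-E_0)/\eta$, and let $\mathbf n(a)=(2t,\,t^2-1)/(1+t^2)$, a unit vector. Direct calculation gives

$$\frac{P_{\zeta_0}(a)}{P_\zeta(a)}=\frac{(t-\xi)^2+y^2}{y(1+t^2)}=c-\mathbf D\cdot\mathbf n(a).$$

Moreover, $(c-\mathbf D\cdot\mathbf n)(c+\mathbf D\cdot\mathbf n)\ge1$. Hence the ratio $\mathcal R=P_\zeta(a)P_\zeta(b)/[P_{\zeta_0}(a)P_{\zeta_0}(b)]$ obeys

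$$\mathcal R^{\pm1}\le[c\pm\mathbf D\cdot\mathbf n(a)]\,[c\pm\mathbf D\cdot\mathbf n(b)]\le1+2|\mathbf D|^2\pm c\,\mathbf D\cdot[\mathbf n(a)+\mathbf n(b)].\tag{5}$$

In particular, $A>0$ everywhere. Let a bar denote the average over the probability measure $P_{\zeta_0}(a)P_{\zeta_0}(b)\,m_{B_*}/A(\zeta_0)$, and set $\mathbf g=\overline{\mathbf n(a)+\mathbf n(b)}$. Since $A(\zeta)\le Q^*_\zeta=A(\zeta_0)\overline{\mathcal R}$, the upper bounds follow from (5).

For the lower bound, let $(\cdot,\cdot)$ be the real inner product associated with $Q_{\zeta_0}$. Minimality gives $(B,B_*)=A(\zeta_0)$ for every admissible $B$. By the Cauchy-Schwarz inequality,

$$A(\zeta_0)^2\le(B,\mathcal RB)\,(B_*,\mathcal R^{-1}B_*)=Q_\zeta\;A(\zeta_0)\,\overline{\mathcal R^{-1}} .$$

Take the infimum over $B$ and use (5). ∎

We need two consequences. First, $1+2|\mathbf D|^2+2c|\mathbf D|=(c+|\mathbf D|)^2\le4c^2$, so

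$$(2c)^{-2}\le A(\zeta)/A(\zeta_0)\le(2c)^2 .\tag{6}$$

The same bounds hold for $\mathcal R$.

Second, put $\mathbf q=(\xi,\,y-1)$. Then $c-1=|\mathbf D-\mathbf q|=|\mathbf q|^2/2y$. Using $1/(1+t)\ge1-t$ in (4), we get for $y\ge\frac12$

$$\frac{A(\zeta)}{A(\zeta_0)},\ \ \frac{Q^*_\zeta}{A(\zeta_0)}\;=\;1+\mathbf g\cdot\mathbf q+O(|\mathbf q|^2+|\mathbf q|^4),\tag{7}$$

with an absolute constant. Thus $A$ is differentiable, and

$$\mathbf g=(\eta\,\partial_E\ln A,\ \theta),\qquad \theta=\frac{\partial\ln A}{\partial\ln\Gamma}.$$

The exponent $\theta$ is negative in a Drude metal. It is positive where inelastic scattering assists conduction.

## IV. Results and discussions

### A. Magnitude of the thermopower for a structureless broadening

Let $\Sigma=-i\eta$ and $\gamma=\eta/T$. Introduce the probability density $\chi(u)=(2\gamma^3/\pi)(u^2+\gamma^2)^{-2}$.

**Theorem 1.** *In model K, every Hamiltonian has $A(E+i\eta)=\int P_{E+i\eta}(a)^2\,\lambda(da)$ for some positive measure $\lambda$. Consequently*

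$$|S|\le S_{\max}(\gamma)=\sup_v\frac{\langle x\,\chi(x-v)\rangle}{\langle\chi(x-v)\rangle}.\tag{8}$$

*The bound is optimal for every $\gamma$, and*

$$S_{\max}=\begin{cases}2\pi^2/(3\gamma)+O(\gamma^{-2}),&\gamma\to\infty,\\[2pt] 3\ln(1/\gamma)+O(\ln\ln(1/\gamma)),&\gamma\to0.\end{cases}$$

*Proof.* By (3) and a shift of energy, it suffices to represent a single product $P_{E+i\eta}(\ell)P_{E+i\eta}(-\ell)$ with $\ell>0$. By residues, its Fourier transform in $E$ is

$$\frac{\pi\eta\,e^{-\eta|k|}}{2(\ell^2+\eta^2)}\,\big[\cos k\ell+\eta|k|\,j\big],\qquad j=\frac{\sin k\ell}{k\ell}.$$

Dividing by the transform of $P_{E+i\eta}(0)^2$, which is the case $\ell=0$, gives a positive constant times

$$j+\frac{\cos k\ell-j}{1+\eta|k|}.$$

This is the transform of $\rho+(\Pi-\rho)*\kappa$. Here $\rho$ is the uniform probability density on $[-\ell,\ell]$, $\Pi=\frac12(\delta_\ell+\delta_{-\ell})$, and

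$$\kappa(u)=\frac1{\pi\eta}\int_0^\infty\frac{t\,e^{-t|u|/\eta}}{1+t^2}\,dt$$

is a probability density that is convex on each half-line.

Inside $(-\ell,\ell)$ we have $\rho*\kappa\le1/2\ell=\rho$. Outside, $\Pi*\kappa\ge\rho*\kappa$, because the average of a convex function over an interval is at most the mean of its endpoint values. The measure is therefore positive, which proves the representation.

It follows that $-S$ is a weighted mean of the ratios in (8), and these are odd in $v$. Each ratio is approached when the spectrum of $H$ shrinks to the point $\mu+Tv$. This proves the bound and its optimality.

For large $\gamma$, apply (7) to a single level. Uniformly in $v$,

$$\frac{\chi(x-v)}{\chi(-v)}=1+\frac{4vx}{v^2+\gamma^2}+O\!\left(\frac{x^2+x^4}{\gamma^2}\right).$$

The largest slope is $2/\gamma$, which gives the first asymptotic form.

For small $\gamma$, the region $|x|\le1$ gives $\langle\chi(x-v)\rangle\ge C^{-1}\gamma^3(1+|v|)^{-4}$. We also have

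$$(1+|v|)^4\chi(x-v)\le16(1+|x|)^4[\chi(x-v)+1].$$

Splitting the numerator at a large $x_0$ therefore bounds the ratio by $x_0+Cx_0^5e^{-x_0}/\gamma^3$. The choice $x_0=3\ln(1/\gamma)+5\ln\ln(1/\gamma)$ gives the upper estimate.

For the lower estimate take $v=3\ln(1/\gamma)$. The region $|x-v|\le1$ contributes at least $C^{-1}\gamma^3$ to $\langle\chi\rangle$. The rest contributes $O(\gamma^3/v^4)$ to both $\langle\chi\rangle$ and $\langle|x|\chi\rangle$. The ratio is thus $v+O(1)$. ∎

The superposition principle assumed in Ref. [10] is therefore a theorem, with squared Lorentzians, for every Hamiltonian and every width. For $\eta\propto T^p$, the thermopower is $O(T^{1-p})$ if $p<1$ and grows at most logarithmically if $p>1$. A $1/T$ divergence in the insulator is impossible in this model. A similar logarithmic limit is known for quantum dots [14].

### B. Effects of a weakly skewed broadening

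Now let

$$\Sigma(x)=\eta\,\{\varepsilon r(x)-i[1+\varepsilon s(x)]\},\qquad|\varepsilon|\le\tfrac12 .\tag{9}$$

The function $s$ is odd with $|s|\le1$. The function $r$ is even, as the Kramers-Kronig relation requires, with $|r|\le C_0(1+|x|)$. We absorb a constant into $\mu$ so that $\langle r\rangle=0$.

A causal example is

$$r-is=\frac2\pi\,\psi\!\left(\frac12-\frac{ix}{2\pi}\right)+\text{real constant},$$

with $\psi$ the digamma function. Here $s=\tanh(x/2)$, the shape of Kondo's asymmetric term [8], and $\langle xs\rangle=1$.

Put $\Delta=|\varepsilon|+T/\eta$. In the next theorem all constants depend only on $C_0$.

**Theorem 2.** *For small enough $\Delta$, for every $H$ and $\mu$, and in each of the models K, D and R,*

$$\sigma=A\,[1+O(\Delta^2)],\tag{10}$$

$$S=-\frac{\pi^2}3\,T\,\partial_E\ln A-\varepsilon\langle xs\rangle\,\theta+O(\Delta^2),\tag{11}$$

$$L_0=\frac{\pi^2}3-\varepsilon\langle x^2r\rangle\,\eta\,\partial_E\ln A+O(\Delta^2),\tag{12}$$

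*where $A$ and its derivatives are evaluated at $\mu+i\eta$.*

*Proof.* Take $\zeta_0=\mu+i\eta$. Minimizing (2) separately at each $x$ gives a lower bound. The trial function $[H,U]=(\alpha+\beta x)B_*$ is a limit of admissible functions in all three models and gives an upper bound. Hence (2) lies between

$$\big\langle(\alpha+\beta x)^2A(\zeta(x))\big\rangle\quad\text{and}\quad\big\langle(\alpha+\beta x)^2Q^*_{\zeta(x)}\big\rangle .$$

The displacement is $\mathbf q=(Tx/\eta-\varepsilon r,\ \varepsilon s)$, so $|\mathbf q|\le C\Delta(1+|x|)$. By (7), both bounds equal

$$A(\zeta_0)\Big[\big\langle(\alpha+\beta x)^2(1+\mathbf g\cdot\mathbf q)\big\rangle+O(\Delta^2)(\alpha^2+\beta^2)\Big].$$

Comparing coefficients, and using the parities of $r$ and $s$, gives up to $O(\Delta^2)$

$$\frac{\mathcal L_0}A=1,\qquad\frac{\mathcal L_1}A=\frac{\pi^2}3\frac T\eta\,g_1+\varepsilon\theta\langle xs\rangle,\qquad\frac{\mathcal L_2}A=\frac{\pi^2}3-\varepsilon g_1\langle x^2r\rangle .$$

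Since $|\mathbf g|\le2$, Eqs. (10)–(12) follow. ∎

The first term of (11) is Mott's formula. The second is an analog of the Nordheim-Gorter rule [15], with $-\theta$ in place of the fraction of the resistivity caused by the skewed scatterers. A given skew therefore acts with opposite signs in a Drude metal and near localization.

The structure responsible is the term $\varepsilon\theta\,s(x)$ in $A(\zeta(x))/A(\zeta_0)$. It is a step of width $T$, pinned at the Fermi level, and it takes the place of the bump of Ref. [1]. By (10), the skew has no first-order effect on $\sigma$.

Both derivatives in (11) can be replaced by measured quantities. Let $\eta=\eta_0T^p$ with $0<p\le1$, put $T'=(1-\Delta)^{1/p}T$, and define

$$\hat b=\frac1{\eta\Delta}\ln\frac{\sigma(\mu+\eta\Delta,T)}{\sigma(\mu,T)},\qquad\hat\theta=\frac1\Delta\ln\frac{\sigma(\mu,T)}{\sigma(\mu,T')}.$$

Equations (7) and (10) give $\eta\hat b=g_1+O(\Delta)$ and $\hat\theta=\theta+O(\Delta)$. Hence

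$$S=-\frac{\pi^2}3\,T\hat b-\varepsilon\langle xs\rangle\,\hat\theta+O(\Delta^2).\tag{13}$$

As in Ref. [1], the conductivity is the input. Here, however, the relation is derived and its error is controlled.

**Corollary 1.** *Let $\varepsilon\ne0$ and $\Delta_0=|\varepsilon|+\lim_{T\to0}T/\eta$ be small. Suppose that $\sigma/T^{1/z}$ has a finite positive limit at fixed $\mu$, where $1/z=0$ is allowed. If $p=1$, suppose also that $\sigma(\mu+aT,T)/\sigma(\mu,T)\to1$ for fixed $a$, as Eq. (1) implies at $\mu=E_c$ when $\nu z>1$. Then*

$$\limsup_{T\to0}\left|S+\frac{\varepsilon\langle xs\rangle}{pz}\right|\le C\Delta_0^2 .\tag{14}$$

*Proof.* The hypothesis gives $\hat\theta\to-\ln(1-\Delta_0)/(pz\Delta_0)$. Since $\hat\theta$ is bounded, this limit is $1/pz+O(\Delta_0)$. The term $T\hat b$ tends to zero: for $p<1$ because $\eta\hat b$ is bounded, and for $p=1$ by the second hypothesis. Now use (13). ∎

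For $z=3$, $p=1$ and $s=\tanh(x/2)$, the leading term is $-29\,\varepsilon\ \mu$V/K. A skew of a few percent thus corresponds to about $1\ \mu$V/K.

**Corollary 2.** *Let $p<1$ and fix $\mu$. Suppose that the system with $\varepsilon=0$ has $\sigma=O(T^a)$ as $T\to0$ for some $a>0$, and has thermopower $S_0\neq0$ at some temperature $T_1$. Then $S$ takes both signs on $(0,T_1]$ for every sufficiently small $\varepsilon$ with $\varepsilon\langle xs\rangle S_0>0$.*

*Proof.* By (10), $A(\mu+i\eta)=O(\eta^{a/p})$. Since $\ln A$ is the integral of $\theta$ over $\ln\eta$, we have $\theta\ge a/2p$ at arbitrarily low temperatures. At those temperatures (11) reads

$$S=-\varepsilon\langle xs\rangle\theta+O(\varepsilon^2+T/\eta).$$

For small $\varepsilon$ and low enough $T$, this has the sign opposite to $S_0$.

It remains to show that $S(T_1)$ is continuous in $\varepsilon$. In models K and D this follows from (6) by dominated convergence. In model R, the functional in (2) is a quadratic form in two commutators, with the operator-valued $2\times2$ matrix $\langle x^{i+j}\mathcal R\rangle$, $i,j=0,1$. By (5) and (6), this matrix is bounded above and below and is norm continuous in $\varepsilon$. Its constrained infimum is therefore continuous. ∎

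The Anderson model with symmetric box disorder gives an example with no unproved input. At strong disorder, $\mathbb E|G_{0n}|^t\le Ce^{-|n|/\ell_0}$ uniformly in $\eta$, for some $0<t<1$ and $\ell_0<\infty$ [16]. Since $|G_{0n}|\le1/\eta$, this gives $A=O(\eta^t)$, so the first hypothesis holds.

In model K the second hypothesis holds for every $\mu\neq0$. Indeed, $A$ is even in $E$ and is concentrated on $|E|\ll T$ as $T\to\infty$. Expanding $xw(x)$ about $x=0$ then gives $S_0\simeq\mu/T$.

### C. Temperature dependence near the transition

In models K and D we can remove the restriction $\eta\gg T$, and also allow a large skew, given information on $A$. Let $\eta=\eta_0T^p$ with any $p>0$, and let

$$\Sigma=\eta\,[\tilde r(x)-iy(x)],$$

where $|\tilde r|$, $y$ and $1/y$ are bounded by a power of $1+|x|$. Let $W_T$ be the convex hull of $\mu+i\eta$ and the points $\zeta(x)$ with $|x|\le\ln^2T$.

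**Theorem 3.** *(a) Suppose that $A(E+i\Gamma)=A(\mu+i\eta)(\Gamma/\eta)^\theta[1+o(1)]$ uniformly on $W_T$ as $T\to0$, with constant $\theta$. Then*

$$S\to-\frac{\langle xy^\theta\rangle}{\langle y^\theta\rangle},\qquad L_0\to\frac{\langle x^2y^\theta\rangle}{\langle y^\theta\rangle}-\frac{\langle xy^\theta\rangle^2}{\langle y^\theta\rangle^2}.\tag{15}$$

*(b) Let $\Sigma$ have the form (9), and let $T$ and $\varepsilon$ both tend to zero. Suppose that, uniformly on $W_T$,*

$$\partial_E\ln A=b_T[1+o(1)],\qquad\Gamma\partial_\Gamma\ln A=\theta_T[1+o(1)].$$

*Suppose also that $(T+\eta)\,b_T\ln^2T\to0$, and that $N=T|b_T|+|\varepsilon\theta_T|$ exceeds some power of $T$. Then*

$$S=-\frac{\pi^2}3\,Tb_T-\varepsilon\langle xs\rangle\,\theta_T+o(N).\tag{16}$$

*Proof.* By (6), $A(\zeta(x))/A(\mu+i\eta)\le CT^{-m}(1+|x|)^m$ for some $m$. The region $|x|>\ln^2T$ therefore contributes less than any power of $T$ to $\mathcal L_k/A(\mu+i\eta)$. Part (a) follows at once.

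In part (b), the hypotheses and $|\theta_T|\le2+o(1)$ give $A=A(\mu+i\eta)[1+o(1)]$ on $W_T$. Because $r$ is even, $\zeta(x)-\zeta(-x)=2Tx+2i\eta\varepsilon s(x)$. Integrating the gradient of $A$ along this segment gives, for $0<x\le\ln^2T$,

$$A(\zeta(x))-A(\zeta(-x))=2A(\mu+i\eta)\big[Txb_T+\varepsilon s(x)\theta_T+(1+x)\,o(N)\big].$$

Multiply by $xw(x)$ and integrate over $x>0$ to obtain $\mathcal L_1$. ∎

We now assume the standard one-parameter scaling of the three-dimensional Anderson transition [17], together with its first derivatives:

$$A\simeq\Gamma^{1/3}F\!\left(\frac{E-E_c}{\Gamma^{1/3\nu}}\right),\qquad F(0)>0,\quad F'(0)\ne0 .\tag{17}$$

This corresponds to Eq. (1) with $z=3/p$. Let $\nu z>1$ and $3\nu>1$, and let $\mu-E_c=O(T+\eta)$. The argument of $F$ then tends to zero on $W_T$.

Part (a) applies with $\theta=1/3$. Thus $S(T\to0)$ depends only on the shape $y$ of the broadening. It is independent of $\nu$, of the coupling strength $\eta_0$, and of which side of $E_c$ conducts. The Drude limit of Ref. [9] without impurities corresponds to $\theta=-1$ in (15).

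Part (b) applies with $\theta_T=1/3$ and $b_T=\eta^{-1/3\nu}F'(0)/F(0)$. If $\varepsilon\langle xs\rangle F'(0)<0$, the two terms compete, and

$$S\simeq-\frac{\varepsilon\langle xs\rangle}3\left[1-\left(\frac T{T_0}\right)^{1-1/\nu z}\right],\qquad T_0^{\,1-1/\nu z}=\frac{\eta_0^{1/3\nu}}{\pi^2}\left|\frac{\varepsilon\langle xs\rangle F(0)}{F'(0)}\right|.\tag{18}$$

The sign change therefore occurs at $T_0\propto|\varepsilon|^{\nu z/(\nu z-1)}$. For the exponents of Ref. [2] this is $|\varepsilon|^{3/2}$.

Away from the transition we insert the usual forms of $A$ for model K into (16), again assuming that they may be differentiated.

* In the metal, $A\simeq\sigma_0(E)+a(E)\Gamma^{1/2}$ [17], so the skew term is proportional to $\varepsilon T^{p/2}$. For $p<2$ it dominates at low $T$. If the two terms compete, $S$ changes sign, passes through an extremum and returns to zero.
* In the insulator, $A\simeq a(E)\Gamma$, so $S\simeq-\varepsilon\langle xs\rangle-(\pi^2/3)\,Ta'/a$. If the terms compete, this changes sign without an extremum.

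This is the contrast seen in Refs. [3] and [4], whose insulating half Ref. [1] could not reproduce. To first order in $\varepsilon$, the limits $S(T\to0)$ in the metallic, critical and insulating regimes are in the ratio $0:\frac13:1$.

## V. Conclusions

We have replaced the phenomenological input of Ref. [1] by a Hamiltonian with arbitrary disorder and local reservoirs. A structureless broadening limits the Kubo-Greenwood thermopower by the optimal bound (8). A weakly skewed broadening with $\eta\gg T$ adds a term proportional to $\partial\ln\sigma/\partial\ln\eta$, with an error bound that is uniform in the disorder and survives energy relaxation. This term produces the sign change. It stays finite when the conductivity vanishes as a power of $T$, so the low-temperature thermopower carries the exponent $1/z$.

The self-energy of the reservoirs is an input to the model and is the same on all sites. We have not derived it for the local moments of Si:P, and Coulomb correlations are not included. Equation (18) and the forms off criticality rest on the stated scaling assumptions, and the comparison with experiment is qualitative. A quantitative test would be to check whether the anomalous part of $S$ follows $\partial\ln\sigma/\partial\ln T$, as (13) predicts, while a single sample is tuned through the transition.

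## References

1. C. Villagonzalo, R. A. Römer, M. Schreiber, and A. MacKinnon, Phys. Rev. B **62**, 16446 (2000).
2. S. Waffenschmidt, C. Pfleiderer, and H. v. Löhneysen, Phys. Rev. Lett. **83**, 3005 (1999).
3. M. Lakner and H. v. Löhneysen, Phys. Rev. Lett. **70**, 3475 (1993); P. Ziegler, M. Lakner, and H. v. Löhneysen, Europhys. Lett. **33**, 285 (1996).
4. X. Liu, A. Sidorenko, S. Wagner, P. Ziegler, and H. v. Löhneysen, Phys. Rev. Lett. **77**, 3395 (1996).
5. U. Sivan and Y. Imry, Phys. Rev. B **33**, 551 (1986); J. E. Enderby and A. C. Barnes, Phys. Rev. B **49**, 5062 (1994); C. Villagonzalo, R. A. Römer, and M. Schreiber, Eur. Phys. J. B **12**, 179 (1999).
6. Y. Imry and A. Amir, arXiv:1004.0966; K. Yamamoto, A. Aharony, O. Entin-Wohlman, and N. Hatano, arXiv:1707.08286.
7. M. Fabrizio, C. Castellani, and G. Strinati, Phys. Rev. B **43**, 11088 (1991).
8. J. Kondo, Prog. Theor. Phys. **34**, 372 (1965).
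9. A. Georges and J. Mravlje, Phys. Rev. Research **3**, 043132 (2021), arXiv:2102.13224.
10. *Universal Limits of Thermopower and Figure of Merit from Transport Energy Statistics*, arXiv:1804.02774.
11. H.-L. Engquist and P. W. Anderson, Phys. Rev. B **24**, 1151 (1981); M. Büttiker, Phys. Rev. B **33**, 3020 (1986); J. L. D'Amato and H. M. Pastawski, Phys. Rev. B **41**, 7411 (1990).
12. D. J. Thouless and S. Kirkpatrick, J. Phys. C **14**, 235 (1981); M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).
13. A. Klein, O. Lenoble, and P. Müller, Ann. Math. **166**, 549 (2007).
14. M. Turek and K. A. Matveev, Phys. Rev. B **65**, 115332 (2002).
15. L. Nordheim and C. J. Gorter, Physica **2**, 383 (1935).
16. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
17. F. Wegner, Z. Phys. B **25**, 327 (1976); P. A. Lee and T. V. Ramakrishnan, Rev. Mod. Phys. **57**, 287 (1985).
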